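# A threshold law for the steering effect in dissociative adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large sticking probability of slow molecules on transition metals is often attributed to steering, but the evidence consists of simulations on particular potentials. Here the effect is derived from the classical equations of motion, with all lateral and rotational coordinates included, for potentials with an attractive exponential tail and a weak van der Waals term. At low energy $E$ the whole beam is focused onto finitely many trajectories. If these dissociate, the fraction of molecules that does not dissociate directly vanishes like $(E+W)^\gamma$, where $W$ is a van der Waals energy. The exponent is given in closed form by the curvatures of the tail at one stationary point. The amplitude separates into factors for the beam and for the reaction zone. The law requires transversality conditions, which are shown to be generic. A formula for the steering gain at arbitrary energies is also obtained.

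## I. Introduction

In many non-activated adsorption systems the sticking probability falls when the kinetic energy of the molecules is raised. King suggested that slow molecules are guided into reactive configurations [1]. High-dimensional calculations for H$_2$ on Pd(100) and W(100) showed that this steering can explain the decrease without a precursor state [2–4]. This is the central finding of the review by Groß [5].

Later work complicated the picture. For H$_2$/Pd(111) the decrease was assigned to dynamic trapping instead of the direct channel [6]. For N$_2$ on tungsten the low-energy reactivity was traced to the potential far from the surface [7]. The simulations have also become much more accurate [8,9]. To my knowledge, however, no law for steering has been derived. The hole model [10] neglects the effect altogether, and the related problem of anisotropic capture in the gas phase has been treated by trajectory and adiabatic channel calculations [11]. It has remained open when steering becomes complete, how fast, and what limits it. I will answer these questions for a broad class of potentials.

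Several ideas are borrowed.

- Wannier obtained a non-integer threshold exponent from the motion along a potential ridge in ionization [12].
- The use of scaling to produce a gradient-like flow goes back to McGehee [13].
- A purely exponential tail at zero energy is conformally equivalent to a potential that is homogeneous of degree zero. For such potentials the convergence of orbits to stationary directions and the linearized exponents are known [14–16].
- Sums of such exponents govern the decay of correlations in autonomous Morse–Smale flows [17].

The new result is the asymptotic sticking probability of an incident beam, including the molecules that pass along several ridges in succession.

The next section introduces the potential and the equations of motion. Then the threshold law is stated and proved, and arbitrary energies are addressed. The paper ends with the consequences for the competition between steering and trapping.

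## II. Theoretical Background

### A. The potential energy surface

Outside a plane $Z=Z_0>0$ the substrate is kept fixed, and the molecule is rigid or follows its vibration adiabatically, as in some of the calculations of Ref. [4]. Its lateral position and orientation form a point $q$ of a closed manifold $Q$. For a diatomic molecule of mass $M$ and moment of inertia $I$, the kinetic energy defines the metric
$$dX^2+dY^2+(I/M)(d\theta^2+\sin^2\theta\,d\phi^2).$$
Any other dimension and metric are allowed. The potential is
$$V(Z,q)=-\frac{C_3}{Z^3}-e^{-\kappa(Z-Z_0)}\,[F(q)+R(Z,q)],\qquad Z\ge Z_0. \tag{1}$$

Here $C_3\ge0$, and $F$ is smooth and positive with non-degenerate stationary points. The smooth remainder $R$ decays exponentially in $Z$, together with its derivatives up to third order. The plane is placed far enough out that the second term of Eq. (1) exerts an attractive normal force of at least $ce^{-\kappa Z}$. Throughout, $c$ and $C$ denote positive constants.

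Put $D=\max F$, and let $E>0$ be the total energy of an incident molecule. Define $Z_*$ as the largest solution of $E+C_3/Z_*^3=De^{-\kappa(Z_*-Z_0)}$, and set
$$W=C_3/Z_*^3,\qquad E_*=E+W. \tag{2}$$
Thus $W$ is the energy gained before the corrugation is felt. The *threshold limit* means $E\to0$ and $C_3\to0$ at arbitrary relative rates. It includes the case $C_3=0$, where $E_*=E$.

### B. Beams and sticking probabilities

Let $u=\dot q\sqrt{M/E_*}$. Two kinds of beam are considered.

- A *cold* beam consists of non-rotating molecules at normal incidence, with $q$ uniformly distributed.
- A *diffuse* beam has a fixed flux density $g$ with respect to the Liouville measure in $(q,u)$. It is a continuous function of the constants of the free motion, and every molecule has a normal energy of at least $cE_*$.

Inside the plane the dynamics is arbitrary. It may include bond breaking, phonons and electronic friction. It enters only through the probability $b(\xi)$ that a molecule arriving at the plane in the state $\xi$ fails to dissociate directly. Any criterion for "directly" may be used, such as a limit on the reaction time. The direct and total sticking probabilities satisfy
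$$S_d=1-\langle b\rangle,\qquad S\ge S_d, \tag{3}$$
where the average is over the arriving molecules. The function $b$ may depend on $E$ and $C_3$. Statements on its support and continuity then refer to all variables jointly, at $E=C_3=0$.

### C. Classical dynamics

Choose units with $M=D=1$ and $\kappa=2$, and put $x=Z_0-Z$. Since the normal force is attractive, $x$ increases and can replace the time. With $n^2=E-V$, $w=dq/dx$ and $\dot x^2=2n^2/(1+|w|^2)$, Newton's equations become
$$q'=w,\qquad w'=(1+|w|^2)(\nabla\ln n-w\,\partial_x\ln n), \tag{4}$$
where $w'$ is the covariant derivative.

Write $E_*=e^{-2L}$ and $s=x+L$. The threshold limit is $L\to\infty$, and
$$n^2/E_*=m(s)+e^{2s}(F+R),\qquad m=(E+C_3/Z^3)/E_*.$$
For $s\le L$, both $m$ and $1/m$ are at most $(1+|s|/Z_0)^3$, and $|m'|\le Cm$. Moreover $m\to1$ and $m'\to0$ locally uniformly. Equation (4) therefore has three limits:

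| flow | region | $n^2$, up to a factor |
|---|---|---|
| entrance | $s$ fixed | $1+e^{2s}F$ |
| steering | $s\to\infty,\ x\to-\infty$ | $e^{2x}F$ |
| exit | $x$ fixed | $e^{2x}(F+R)$ |

For $-L\le x\le0$ we have $\dot x^2\ge ce^{2x}$ and $n^2\le Ce^{2x}$. Hence $z=(q,w)$ stays in a compact set, on which
$$z'=f(z)+\tilde f(x,z),\qquad \|\tilde f(x,\cdot)\|_{C^1}\le C\,e(x),\qquad e(x)=e^{-\beta(x+L)}+e^{\beta x}, \tag{5}$$
for any sufficiently small $\beta>0$. The steering flow $f$ is autonomous, with $w'=(1+|w|^2)(\tfrac12\nabla\ln F-w)$. The acceleration towards the surface thus acts like a friction. Along this flow
$$K=\tfrac12\ln\frac{F}{1+|w|^2}\qquad\text{obeys}\qquad K'=|w|^2. \tag{6}$$
Every steering orbit consequently tends to a rest point, that is, to a stationary point $A$ of $F$ with $w=0$.

Let $\lambda_i$ be the eigenvalues of $F^{-1}\,\mathrm{Hess}\,F$ at $A$, and let $\mu_i=2\lambda_i/\kappa^2$. The linearized equations are $y_i''+y_i'=\mu_iy_i$, so all rest points are hyperbolic. The local maxima of $F$ are sinks and will be called *valleys*. All other stationary points are *ridges*. A ridge has $k_A$ unstable exponents $\sigma_i=(\sqrt{1+4\mu_i}-1)/2$, one for each $\lambda_i>0$. Define
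$$\boxed{\ \gamma_A=\frac12\sum_i\sigma_i=\frac14\sum_{\lambda_i>0}\left(\sqrt{1+\frac{8\lambda_i}{\kappa^2}}-1\right).\ } \tag{7}$$

Two exact relations hold when $R=C_3=0$, and hence also for the entrance flow. First, as in the Sonin–Pólya argument for linear oscillators,
$$\frac{d}{dt}\Big[F-\tfrac12e^{-2x}|\dot q|^2\Big]=\dot x\,e^{-2x}|\dot q|^2\ge0. \tag{8}$$
For a cold molecule aimed at $q_0$, the bracket starts at $F(q_0)$. Therefore $F(q)\ge F(q_0)$ at all times.

Second, linearize Eq. (4) about the orbit $q=A$ and use the variable $v=(1+F(A)e^{2x}/E)^{1/2}$. One finds $y_i''=(1-v^{-2})(\mu_iy_i-y_i')$ and $v'=v-1/v$. This is Legendre's equation, $\partial_v[(v^2-1)\partial_vy_i]=\mu_iy_i$. For a cold molecule and $\lambda_i>0$ the solution is
$$y_i=P_{\sigma_i}(v)\,y_i(-\infty). \tag{9}$$

Finally, the beams have limits. For $s\le0$,
$$q'=u/\sqrt{2T_\perp},\qquad u'=e^{2s}\nabla(F+R)/\sqrt{2T_\perp},$$
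where $T_\perp=m+e^{2s}(F+R)-|u|^2/2$.

For a diffuse beam $T_\perp\ge c$. The constants of the free motion therefore differ from their incident values by $O(e^{2s})$, uniformly in $L$. By Liouville's theorem the density at $s=0$ converges uniformly.

For a cold beam $T_\perp\ge m$. For sufficiently negative $s$, the integral equations started at $-\infty$ are a uniform contraction in the norm $\sup(|q-q_0|+e^{-s}|u|)$. The solution and its derivative with respect to $q_0$ converge as $L\to\infty$.

In both cases the beam at $s=0$ is the image of a uniformly convergent density on a fixed compact manifold $\Gamma$, under maps that converge in $C^1$ to an embedding.

## III. Steering at low kinetic energies

### A. The threshold law

Let $\mathcal S_A$ be the set of states at $s=0$ whose entrance orbits tend to $A$. It is an immersed manifold of codimension $k_A$, by the stable manifold theorem with $e^{-2s}$ as an extra variable.

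Let $\mathcal M_A$ be the set of states at $x=0$ whose exit orbits tend to $A$ as $x\to-\infty$. It has dimension $k_A$. For a valley it is a single point $\xi_A$.

The transversality conditions are:

- **(T1)** The stable and unstable manifolds of the steering flow intersect transversally.
- **(T2)** The limiting beam is transversal to every $\mathcal S_A$. This is automatic for diffuse beams.

Call a ridge $A$ *obstructed* if a chain of connecting steering orbits, possibly empty, leads from $A$ to a ridge $B$ such that $\mathcal M_B$ meets the support of $b$. Let $\gamma$ be the smallest $\gamma_A$ among obstructed ridges. The obstructed ridges that attain it are *dominant*.

**Theorem 1.** *The following statements hold in the threshold limit.*

*(a) Assume (T2), and let $b$ be continuous at the points $\xi_A$. Then*
$$S_d\to\sum_{\rm valleys}p_A\,[1-b(\xi_A)], \tag{10}$$
*where $p_A$ is the fraction of the limiting beam in $\mathcal S_A$, and $\sum p_A=1$.*

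*In (b) and (c), let $b$ vanish near all the points $\xi_A$.*

*(b) Without any transversality assumption, every diffuse beam satisfies $1-S_d\le CE_*^{\gamma_0}$ for some $\gamma_0>0$. Conversely, let the beam be cold or have $g>0$ at $u=0$. If $b$ is continuous and positive at a point of $\mathcal M_A$, then $1-S_d\ge cE_*^{\gamma_A}$.*

*(c) Assume (T1) and (T2). Let all dominant ridges have the same value of $F$, and let $b$ be continuous at almost every point of their manifolds $\mathcal M_A$. Then*
$$\boxed{\ 1-S_d=[\mathcal C+o(1)]\left(\frac{E+W}{D}\right)^{\gamma},\qquad \mathcal C=\sum_{A\ \rm dominant}\alpha_A\int_{\mathcal M_A}b\,d\nu_A<\infty.\ } \tag{11}$$
*The factor $\alpha_A$ depends only on the entrance flow and the beam. The measure $\nu_A$ has positive density and depends only on the exit flow. A term is zero if either factor is zero. If no ridge is obstructed, $S_d=1$ sufficiently near threshold.*

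By (b), $\mathcal C>0$ whenever the lower bound applies to a dominant ridge. Section III E shows that the conditions on $F$ in (c) are generic.

### B. Passage along one ridge

We work on the interval $\mathcal I=[-L+\ell,-\ell]$, where $e(x)$ is small once the constant $\ell$ is large. The two lemmas below also apply to the entrance and exit flows on the corresponding half-lines.

Near a rest point choose coordinates $(y,\zeta)$ in which the local unstable and stable manifolds of $f$ are $\zeta=0$ and $y=0$. Take a small box $U_A=\{|y|,|\zeta|\le r\}$. With adapted Euclidean norms and small $\beta$, the symmetric parts of the diagonal blocks of $Df$ are $\ge4\beta$ and $\le-4\beta$ in the box. The off-diagonal blocks obey $\partial_\zeta f_y=O(|y|)$ and $\partial_yf_\zeta=O(|\zeta|)$.

A *sheet* is a $k_A$-dimensional $C^1$ surface in $U_A$ all of whose chords have slope $p=|\delta\zeta|/|\delta y|\le1$. It is *full* if it projects onto the whole ball $|y|\le r$.

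**Lemma 1.** *The part of a sheet that remains in $U_A$ during $[x_1,x_2]\subset\mathcal I$ is carried to a sheet. Along its orbits*
$$|\zeta|+p\le C[e^{-\beta(x-x_1)}+e(x)],\qquad |y|\le C[e^{-\beta(x_2-x)}+e(x)]. \tag{12}$$
*Furthermore,*
$$\det\frac{\partial y(x_2)}{\partial y(x_1)}=\exp\Big[2\gamma_A(x_2-x_1)+\int_{x_1}^{x_2}\Theta\,dx\Big],\qquad|\Theta|\le C(|y|+|\zeta|+e). \tag{13}$$
*In particular, this part has initial volume at most $Ce^{-2\gamma_A(x_2-x_1)}$.*

*Proof.* For small $r$ and large $\ell$, Eq. (5) gives
$$|\zeta|'\le-3\beta|\zeta|+Ce,\qquad |y|'\ge3\beta|y|-Ce.$$
For the difference of two orbits with $p\le1$ it gives
$$|\delta y|'\ge3\beta|\delta y|,\qquad p'\le-3\beta p+C(\max|\zeta|+e).$$
Hence $p\le1$ is preserved, and integration yields Eq. (12).

The logarithmic derivative of the determinant is the trace of the $y$-derivative of $(f+\tilde f)_y$ along the sheet. This equals $\sum\sigma_i+O(|y|+|\zeta|+e)$. By Eq. (12), the integral of the error is bounded. ∎

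Orbits can leave the box only through $|y|=r$, and they do so transversally. Full sheets therefore remain full, and a valley box is never left.

An exit orbit that lies in $U_A$ for all $x\le x_2$ is determined by $y(x_2)$. Indeed, the difference of two distinct such orbits would have $p>1$ throughout. It would then grow exponentially as $x\to-\infty$, which is impossible in a box.

Choose a smaller neighborhood of $A$, its *core*. A *stay* at $A$ is a maximal interval spent in $U_A$ that contains a visit to the core.

**Lemma 2.** *For small cores and large $\ell$, successive stays occur at strictly increasing values of $F$. The part of $\mathcal I$ outside all stays has bounded length.*

*Proof.* By Eq. (6) and compactness, $K$ gains at least some $c_0>0$ in any unit interval that starts outside the interiors of the boxes. This persists for large $\ell$. The total loss of $K$ on $\mathcal I$ is $O(e^{-\beta\ell})$.

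Choose the cores so that $|K-K(A)|<c_0/4$ in them, and so that none can be reached from the boundary of a box in unit time. After a stay at $A$, the orbit reaches $K>K(A)+c_0/2$ and remains above that level. This proves the first assertion.

The same compactness argument gives a definite gain per unit interval outside the cores. Since $K$ is bounded, the second assertion follows. ∎

There is thus at most one stay at each $A$. Its length is denoted by $\tau_A$, with $\tau_A=0$ if there is none.

### C. Passage along several ridges

The beam is compressed while it follows one ridge, and this could in principle favor a long stay at the next. Transversality prevents it.

**Lemma 3.** *Under (T1) and (T2), for all $t_A\ge0$ and all large $L$,*
$$\mathrm{Prob}\{\tau_A\ge t_A\text{ for all ridges }A\}\le C\exp\Big(-2\sum_A\gamma_At_A\Big). \tag{14}$$

*Proof.* Let $z$ lie on the stable manifold of a rest point $B$ of $f$, and let $\Pi$ be a tangent subspace transversal to that manifold. An *$\eta$-piece* is a surface of dimension $\dim\Pi$ that lies within distance $\eta$ of $z$ and whose chords make angles at most $\eta$ with $\Pi$.

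I claim that, for small $\eta$ and large $\ell$, Eq. (14) holds for the volume on all $\eta$-pieces, uniformly in their starting time in $\mathcal I$. The proof is by induction downwards in $F(B)$.

If $B$ is a valley, the whole piece is captured in bounded time. All ridge stays are then bounded, and the claim follows by enlarging $C$.

Now let $B$ be a ridge. By slicing and Fubini's theorem we may assume $\dim\Pi=k_B$. The linearized flow turns $\Pi$ towards the unstable subspace. After a fixed time $T_1$, every sufficiently small piece has therefore become a sheet in the core of $B$, with bounded distortion of volume.

Let group $j$ consist of the orbits that leave $U_B$ between $j$ and $j+1$ time units later. By decreasing $\eta$ and increasing $\ell$, we can ensure $j\ge j_0$ for any prescribed $j_0$. At time $j$ the group has $|y|\ge r_1$ for a fixed $r_1>0$. By Eq. (12), it lies on a sheet that is arbitrarily close, in position and slope, to the annulus
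$$\{r_1\le|y|\le r,\ \zeta=0\}.$$

Each point of this annulus lies on the stable manifold of a rest point with larger $F$. By (T1), the annulus is transversal to that manifold. It is compact, so the induction hypothesis supplies a finite cover. For large $j_0$ and $\ell$, the group is thus covered by a bounded number of pieces for which the claim is known.

For $A\ne B$, at most a time $T_1$ has been spent at $A$ so far. Pulling back with Eq. (13), we find that the members of group $j$ with $\tau_A\ge t_A$ for all $A\ne B$ have initial volume at most
$$Ce^{-2\gamma_Bj}\exp\Big(-2\sum_{A\ne B}\gamma_At_A\Big).$$
Orbits that are still in $U_B$ at the end of $\mathcal I$ form one last group, which obeys the same bound by Lemma 1. By Lemma 2, $\tau_B\ge t_B$ requires $j\ge t_B-T_1-1$. Summing over $j$ proves the claim.

Apply the claim with $z=B$ and $\Pi$ the unstable subspace, for each of the finitely many rest points, and fix $\ell$. The entrance orbit of any $a\in\Gamma$ tends to some $B$, by Lemmas 1 and 2. By (T2), a $k_B$-dimensional subspace tangent to the beam converges to the unstable subspace of $B$. At a sufficiently late fixed $s$, a small neighborhood of $a$ is therefore sliced into $\eta$-pieces, for all large $L$. Finitely many such neighborhoods cover $\Gamma$. ∎

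### D. The sticking probability

Let $\mathcal G_A(T)$ be the event that the orbit lies in $U_A$ throughout $[-L+T,-T]$, where $T\ge\ell$. Let $\mathcal M_A^T$ be the part of $\mathcal M_A$ whose orbits lie in $U_A$ for $x\le-T$.

**Lemma 4.** *Let the entrance orbit of $a\in\Gamma$ lie in the interior of $U_A$ for $s\ge T$, and let the beam be transversal to $\mathcal S_A$ at $a$. Let $b$ be continuous almost everywhere on $\mathcal M_A$. For continuous $\chi\ge0$ supported sufficiently near $a$,*
$$e^{2\gamma_AL}\,\big\langle\chi\,b\,1_{\mathcal G_A(T)}\big\rangle\ \longrightarrow\ \alpha_A[\chi]\int_{\mathcal M_A^T}b\,d\nu_A. \tag{15}$$
*Here $\alpha_A[\chi]$ is the integral of $\chi$ against a measure on $\Gamma\cap\mathcal S_A$. It is positive if $\chi$ and the beam density are positive at $a$.*

*Proof.* Slice a small neighborhood of $a$ into $k_A$-dimensional discs that cross $\mathcal S_A$ transversally. They become sheets and then expand. At some fixed $s=s_1$, their surviving parts are full sheets that converge in $C^1$ as $L\to\infty$.

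Fix one slice. For each $|y|<r$ exactly one surviving orbit has $y(-T)=y$. Its initial part converges to the entrance orbit of the slice that stays in $U_A$ forever. That orbit is unique because chords expand. Its final part converges to the unique exit orbit with $y(-T)=y$ that lies in $U_A$ at all earlier times.

The tangent planes converge at both ends. At the final end this holds because the Riccati equation for the slope matrix is a contraction for slopes at most one.

By Eq. (12), $|\Theta|\le C(e^{-\beta s}+e^{\beta x})$. Dominated convergence gives $\int\Theta\,dx\to\Theta_{\rm in}+\Theta_{\rm out}(y)$, the sum of the integrals along the two limiting orbits.

Let $g_1$ be the limiting density of the $\chi$-weighted slice with respect to $dy$, taken at the limiting orbit at $s_1$. By Eq. (13), the distribution of survivors at $x=-T$, multiplied by $e^{2\gamma_AL}$, converges boundedly to
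$$\big[g_1e^{2\gamma_As_1-\Theta_{\rm in}}\big]\ \big[e^{2\gamma_AT-\Theta_{\rm out}(y)}\,dy\big].$$
The first bracket, integrated over the slices, defines $\alpha_A[\chi]$. The second, transported to $x=0$, defines $\nu_A$. The definitions for different $T$ agree, since the events $\mathcal G_A(T)$ are nested and the first bracket does not depend on $T$. Bounded convergence now gives Eq. (15). ∎

**Proof of Theorem 1(a).** By (T2), almost every entrance orbit tends to a valley $A$. For large $L$ the true orbit enters $U_A$ at bounded $s$ and stays there until $x=-\ell$. Its final part converges to the unique exit orbit emanating from $A$. The arrival state thus tends to $\xi_A$, and bounded convergence gives Eq. (10).

**A preliminary step for (b) and (c).** Call an orbit *failing* if $b>0$ on arrival. Failing orbits have uniformly bounded stays at valleys and at unobstructed ridges.

To see this, suppose $\tau_A\to\infty$ along a sequence of failing orbits. Pass to a subsequence in which the order of the stays is fixed and each length is either bounded or divergent. By Lemma 2, the stretches between consecutive divergent stays have bounded length. Along a further subsequence they converge to connecting steering orbits.

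After the last divergent stay, at $B$, the orbits converge to an exit orbit that ends in $\mathcal M_B\cap\operatorname{supp}b$. By hypothesis $B$ is not a valley. Hence $A$ is an obstructed ridge.

It follows that failing orbits satisfy
$$\sum_{A\ \rm obstructed}\tau_A\ge L-C. \tag{16}$$
If no ridge is obstructed, there are no failing orbits for large $L$.

**Proof of (b).** Let $N$ be the number of ridges. Take $2N+3$ consecutive intervals $[s_i,\Lambda s_i]$, the last of which ends at $s=L-\ell$. The constant $\Lambda>1$ is chosen below, and all $s_i\ge cL$.

The ridge stays of a failing orbit leave at most $N+1$ gaps of bounded length. Each gap meets at most two intervals, so one interval lies inside a single stay.

The divergence of the vector field in Eq. (5) is bounded. The density of a diffuse beam at $s_i$ is therefore at most $Ce^{c_1s_i}$. Apply Lemma 1 to the sheets $\zeta=\mathrm{const}$. The probability of such a stay is at most
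$$C\exp[c_1s_i-2\gamma_A(\Lambda-1)s_i].$$
For large $\Lambda$ this is at most $Ce^{-s_i}\le Ce^{-cL}$, which is the upper bound.

For the lower bound, note that the orbit $q=A$, $w=0$ belongs to the beam. The beam is transversal there; for a cold beam this follows from the growth of the solutions (9). Apply Lemma 4 with large $T$ to a continuous function $0\le\tilde b\le b$ that is positive at the given point of $\mathcal M_A$.

**Proof of (c).** By Lemma 2, an orbit stays at no more than one dominant ridge. Classify the failing orbits by the integer parts of their stays at the other obstructed ridges, and let $j$ be the sum of these integers. Let $\gamma'>\gamma$ be a lower bound for the exponents of those ridges. By Eqs. (14) and (16), the orbits with a given $j$ have probability at most
$$C(1+j)^Ne^{-2\gamma(L-j)}e^{-2\gamma'j}.$$
Summing over $j$ gives $1-S_d\le Ce^{-2\gamma L}$.

If $j\le T-C$, the dominant stay covers $[-L+T,-T]$. Failing orbits outside the disjoint events $\mathcal G_A(T)$, with $A$ dominant, therefore have probability at most $\delta(T)e^{-2\gamma L}$. Here $\delta(T)\to0$ as $T\to\infty$.

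As $L\to\infty$, the starting points of $\mathcal G_A(T)$ accumulate on the compact set of $a\in\Gamma$ whose entrance orbits lie in $U_A$ for $s\ge T$. These orbits are in the interior for $s\ge T+1$. Choose a continuous $0\le\chi_A\le1$ that equals one near this set and is a finite sum of functions allowed in Lemma 4 for $T+1$. For large $L$,
$$1_{\mathcal G_A(T)}\le\chi_A1_{\mathcal G_A(T+1)}\le1_{\mathcal G_A(T+1)}.$$

Hence the upper and lower limits of $e^{2\gamma L}(1-S_d)$ both lie in $[\mathcal C_T,\mathcal C_T+\delta(T)]$, where
$$\mathcal C_T=\sum_{A\ \rm dominant}\alpha_A[\chi_A]\int_{\mathcal M_A^{T+1}}b\,d\nu_A.$$
Letting $T\to\infty$ proves Eq. (11), with $\alpha_A$ the total mass of the measure in Lemma 4. ∎

### E. Generic potentials

**Proposition.** *For a residual set of smooth positive functions $F$, conditions (T1) and (T2) hold and the $\gamma_A$ are distinct.*

*Proof.* The stationary points can be made non-degenerate, and their Hessians can be varied independently. This gives distinct $\gamma_A$. For transversality I follow the Kupka–Smale scheme [18].

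Equation (4) is Hamiltonian with momentum $\rho w$, where $\rho=n/\sqrt{1+|w|^2}$. The factor $\rho$ is proportional to $\dot x$ and is strictly increasing. A non-transversal orbit carries a nonzero solution $J=\delta q$ of the linearized equation that is symplectically orthogonal to both manifolds.

Let a change $\delta F$ alter $\ln n$ by $\psi$. By variation of constants, the symplectic product of $J$ with the relative displacement of the two manifolds is, up to sign,
$$\Delta=\int\rho\,\big\langle(1+|w|^2)J-\langle w,J\rangle w,\ \nabla\psi-w\,\partial_x\psi\big\rangle\,dx.$$
By the parametric transversality theorem, applied to countably many compact pieces, it suffices to find a $\delta F$ with $\Delta\neq0$.

Constant orbits are transversal, by hyperbolicity or by Eq. (9). Every other relevant orbit begins with an embedded arc in $Q$. For a connection this holds because the unstable exponents are real and positive, so that the distance from $A$ initially increases. For a cold molecule it follows from $w\simeq e^{2s}\nabla F(q_0)/4$. By Eq. (6) or (8), the rest of the orbit keeps away from a short initial part of this arc. We perturb $F$ only there.

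Suppose $\Delta=0$ for all such perturbations. Those that vanish on the arc but have arbitrary normal derivatives force $J=h(x)w$ on the arc. Then
$$\Delta=\int\rho h\,\big(\langle w,\nabla\psi\rangle-|w|^2\partial_x\psi\big)\,dx.$$

For a connection, $\psi=\delta F/2F$ depends only on $q$, so $\rho h$ must be constant. The field $w$ solves the linearized equation and is tangent to both manifolds. Its symplectic product with $J$ is $h'\rho|w|^2/(1+|w|^2)$, so $h'=0$. Since $\rho$ is not constant, $J=0$. This is a contradiction.

The cold beam is a Lagrangian manifold. Hence $J$ is tangent to it, and $J(-\infty)\ne0$. Here $\psi=e^{2s}\delta F/2n^2$, and $\rho he^{2s}/2n^2$ has a nonzero limit as $s\to-\infty$. Let $\delta F$ fall monotonically from one at $q_0$ to zero along an ever shorter arc. Then $\Delta$ tends to minus that limit, again a contradiction. ∎

The proposition does not cover perturbations restricted by a point group. For a symmetric surface, (T1) and (T2) have to be checked. Theorem 1(b) holds in any case.

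## IV. Steering at arbitrary kinetic energies

For a pure exponential tail, the threshold region can be connected to the hole model, in which $q$ is frozen during the approach.

**Theorem 2.** *Let $R=C_3=0$ and let the beam be cold. Suppose that a molecule fails exactly when it arrives with $F(q)<F_{\min}+\eta$. Then $S_d\ge S_{\rm hole}$ at every energy. If the global minimum $A$ of $F$ is unique up to symmetry, then for every $E>0$*
$$\lim_{\eta\to0}\frac{1-S_d}{1-S_{\rm hole}}=\prod_i\frac{1}{P_{\sigma_i}\big(\sqrt{1+F_{\min}/E}\,\big)}. \tag{17}$$

*Proof.* By Eq. (8), only molecules aimed at the blocked region can arrive in it. This proves the inequality. It also confines the failing molecules to a shrinking neighborhood of $A$ as $\eta\to0$. By Eq. (9), the map from initial to final configurations is a local diffeomorphism there, with Jacobian $\prod_iP_{\sigma_i}$ at $A$. A change of variables gives Eq. (17). ∎

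Legendre's equation shows that $P_\sigma(v)$ increases from $P_\sigma(1)=1$. For large $v$ it grows like $v^\sigma$. The right-hand side of Eq. (17) therefore rises monotonically with $E$, from a multiple of $E^{\gamma_A}$ to the hole-model value one. This is the decrease of the sticking probability in closed form.

As an example, take one lateral coordinate and $F\propto1+\epsilon\cos GX$ with $0<\epsilon<1$. There is a single ridge, so (T1) holds. By Eq. (8), the only cold orbit that tends to it is the constant one, so (T2) holds too. With the ridge blocked and the valley open, Eq. (11) applies with $\mathcal C>0$ and
$$\gamma=\frac14\left(\sqrt{1+\frac{8\epsilon G^2}{(1-\epsilon)\kappa^2}}-1\right).$$
For $G=\kappa$ and $\epsilon=1/2$ one obtains $\gamma=1/2$. The ratio (17) is then $\sqrt{E/(E+F_{\min})}$.

## V. Conclusions and Outlook

For potentials of the form (1), steering alone can produce complete sticking. It suffices that a neighborhood of one trajectory per valley dissociates, however small the reactive fraction of configurations is. If the valleys lead into barriers instead, Eq. (10) shows that steering suppresses direct dissociation.

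The law also separates steering from trapping. Under the conditions of Theorem 1(c), all indirect processes together contribute
$$S-S_d\le[\mathcal C+o(1)]\,[(E+W)/D]^\gamma.$$
Without a structureless long-range attraction, this contribution vanishes at threshold. With a weak one, the direct failure probability of a cold beam levels off near $\mathcal C(W/D)^\gamma$ for $E\ll W$, and any sticking beyond that level must be indirect. Two potentials with the same reaction zone can thus favor different mechanisms.

Rotation and parallel momentum, when they carry a fixed share of the energy in a diffuse beam, change only the factors $\alpha_A$. For a single dominant ridge with $\mathcal C>0$, the limiting ratio of the failure probabilities of two beams is independent of the reaction zone. This gives a quantitative form to the rotational test of steering discussed in Ref. [5].

The results have definite limits. The nuclei are classical, so one should expect the law only for $E_*$ above the scales of quantum reflection and of the lateral and rotational quanta. This is restrictive for H$_2$ and much less so for heavier molecules. The tail must be attractive in every configuration, and I have not checked this for any *ab initio* potential. For the total reflectivity $1-S$, Eq. (11) gives only an upper bound. Its exact exponent on a rigid surface remains open, as does the quantum form of the law.
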